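\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\ee}{\mathrm e}
\numberwithin{equation}{section}

\title[An elementary Bourgain--Rudnick estimate in 4 dimensions]
{An elementary proof of the Bourgain--Rudnick estimate for the paraboloid in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Demeter's theorem that $L^2$-normalized
eigenfunctions of $\T^4$ have uniformly bounded $L^2$ norm on the compact
paraboloid. The main point is that a cap of radius $r\ge1$ on $RS^3$ contains
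$O_\eps(r^{1+\eps})$ lattice points for $r$ up to a power of $R$ slightly
larger than $R^{1/3}$. With this count, it is enough to color the frequencies
by their last coordinate and apply Schur's test to each color.
\end{abstract}
\maketitle

\section{Introduction and outline of the proof}

The following is the upper bound half of \cite[Conjecture~1.9]{BR}.

\begin{conjecture}[Bourgain--Rudnick]
If $n\ge2$ and $\Sigma$ is a compact real analytic hypersurface in
$\T^n=\R^n/\Z^n$, then the ratio $\|u\|_{L^2(\Sigma)}/\|u\|_{L^2(\T^n)}$
stays bounded as $u$ ranges over all Laplace eigenfunctions.
\end{conjecture}

Bourgain and Rudnick proved this for $n=2,3$ when the Gaussian curvature of
$\Sigma$ does not vanish. Demeter \cite{D} then treated the paraboloid in
$\T^4$. His proof rests on the fractal restriction theorem of Du--Zhang
\cite{DZ}, and so on decoupling and the multilinear Kakeya inequality.

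More recently, Gao--Zhang--Zhang \cite{GZZ} proved the bound in all dimensions
for smooth hypersurfaces of nonvanishing Gauss--Kronecker curvature. In place
of \cite{DZ}, they average extensions of the restriction operator over integer
translations. The average is estimated by Poisson summation, stationary phase,
$L^2$ bounds for oscillatory integral operators, and an analysis of how often
the translations return near a given section of $\Sigma$.

\subsection{The theorem and the new cap count}
Put $\ee(t)=e^{2\pi it}$ and
\[
\E_R=\Z^4\cap RS^3\quad(R\ge1),\qquad X(x)=(x,|x|^2/2)\quad(x\in\R^3).
\]
The nonconstant eigenfunctions of $\T^4$ are the sums
$u(X)=\sum_{k\in\E_R}c_k\ee(k\cdot X)$, and $\|u\|_{L^2(\T^4)}=\|c\|_2$.
Our purpose is to give an elementary proof of \cite[Theorem~1.2]{D}.

\begin{theorem}[Demeter]\label{thm:main}
With an absolute constant $C$, every Laplace eigenfunction $u$ on $\T^4$
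satisfies
\[
\left(\int_{[-1,1]^3}|u(X(x))|^2\dd x\right)^{1/2}\le C\|u\|_{L^2(\T^4)}.
\]
\end{theorem}

The new arithmetic input is the estimate
\begin{equation}\label{eq:cap}
\#(\E_R\cap B(k_0,r))\lesssim_\eps r^{1+\eps}
\qquad(k_0\in\E_R,\quad 1\le r^{2.9}\le R).
\end{equation}
Balls are closed, $\eps>0$ is arbitrary, and implicit constants depend only on
the indicated subscripts. Once \eqref{eq:cap} is known, the analysis consists
of pointwise bounds for the entries of a Gram matrix, summed in absolute value.
We use none of the tools from \cite{DZ} or \cite{GZZ} listed above, except for
stationary phase with an exactly quadratic phase. We do not recover the
generality of \cite{GZZ}.

\subsection{The three steps}\mbox{}

\emph{Counting points in caps.}
Section~\ref{sec:arithmetic} covers the points in \eqref{eq:cap} by $O(r)$
circles. The facts we quote are classical: the existence of reduced lattice
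bases, the count of ideals of given norm in a quadratic field, and the divisor
bound.

\emph{Gram entries of a normal band.}
Section~\ref{sec:bands} splits the restriction operator into pieces $T_a$,
with $R^{-1/3}\le a\le1$, according to the angle $a$ between the frequency and
the paraboloid. The Gram entry of two nearby frequencies $k,l$ is
$O(a/(1+|k-l|))$. It is negligible when $|k-l|$ exceeds a length $D$ slightly
larger than $a^{-2}$. It is also negligible when $k-l$ is nearly horizontal
and longer than a length $L$ slightly larger than $a^{-1}$.

\emph{Coloring.}
Section~\ref{sec:color} uses $O(D/L)$ colors to separate all other pairs
at distance greater than $L$. Schur's test in each color then gives
\[
\|T_a\|^2\lesssim_\eps\frac DL\cdot aL^\eps .
\]
This saves a power of $a$ only if $L$ exceeds $a^{-1}$ by a power. For
$a=R^{-1/3}$ we therefore need an almost linear count in caps somewhat larger
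than $R^{1/3}$. The bound $r^\eps(r+r^{5/2}R^{-1/2})$ of \cite[(2.4)]{D} is
almost linear exactly up to $R^{1/3}$, and \eqref{eq:cap} supplies the missing
margin.

\subsection{Precedents for the argument}
The bands, their slicing into two-dimensional paraboloids, and the decay beyond
distance $a^{-2}$ are taken from \cite[Section~4 and Proposition~5.1]{D}.
Their antecedents in work of Tacy, Galkowski and Bennett--Seeger are described
in \cite[Section~1.4]{D}. Pairing decay of order $|k-l|^{-1}$ with an almost
linear count is how Bourgain--Rudnick \cite[Section~1]{BR} obtain an $R^\eps$
bound on $\T^3$. If $k_4$ is read as time, our coloring is a form of the
familiar device of cutting a Schr\"odinger evolution into short time intervals
and paying for their number; see for instance \cite{BGT}.

Lemma~\ref{lem:circle} is \cite[Lemma~2.2]{D}, a local version of
\cite[Lemma~4]{HZ}, and the quadratic count in its proof appears in
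\cite[(7.5)]{ORW}. Slicing a cap by integer linear forms, which is the first
case of Proposition~\ref{prop:cap}, follows \cite{BR},
\cite[Proposition~3.4]{ZZ} and \cite[Proposition~2.3]{D}. The second case uses
the fact that pairs with a prescribed difference are confined to a hyperplane.
This is exploited by Zhang--Zhu \cite[Proposition~3.5]{ZZ}, and short
differences and hyperplane slices also appear in
\cite[Sections~3.4 and~3.8]{GZZ}. Our gain comes from the large covolume of the
lattice in that hyperplane. We do not know of an earlier statement of
\eqref{eq:cap}, or of the reduction of Theorem~\ref{thm:main} to it.
Everything we take from \cite{D} is proved below.

\section{The linear cap estimate}\label{sec:arithmetic}

We first count lattice points on a short arc of a circle, and then show that
few circles are needed to cover a cap.

\subsection{Points on a circle}

\begin{lemma}[Circle count]\label{lem:circle}
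If $S\subset\Z^4$ lies on a circle and $\operatorname{diam}S\le r$, where
$r\ge1$, then $\#S\lesssim_\eps r^\eps$.
\end{lemma}

\begin{proof}
We may assume $\#S\ge3$ and, after an integer translation, that $S$ contains
$0$ and two independent vectors $v_1,v$. Let $w$ be the center of the circle,
so that $2w\cdot v_1=|v_1|^2$ and $2w\cdot v=|v|^2$. Set
$v_2=|v_1|^2v-(v\cdot v_1)v_1$. Then $v_1,v_2\in\Z^4$ form an orthogonal basis
of the plane of the circle, and
\[
\alpha=|v_2|^2,\qquad\beta=|v_1|^2,\qquad 2w\cdot v_1,\qquad 2w\cdot v_2
\]
are integers of size $O(r^6)$. A point $z\in S$ is determined by the integers
$p=2(z-w)\cdot v_1$ and $q=2(z-w)\cdot v_2$. Since $|z-w|=|w|$,
\[
(\alpha p)^2+\alpha\beta q^2=4\alpha^2\beta|w|^2=:h .
\]
Taking $z=0$ shows that $h$ is a positive integer of size $O(r^{24})$.

Thus the points of $S$ give distinct algebraic integers
$\alpha p+q\sqrt{-\alpha\beta}$ of norm $h$ in one imaginary quadratic field.
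Such a field has at most six units, and at most $\tau(h)$ ideals of norm $h$,
where $\tau$ is the divisor function. Hence
$\#S\le6\tau(h)\lesssim_\eps r^\eps$.
\end{proof}

\subsection{Reduced bases and close pairs}
Let $\Lambda$ be a lattice of rank $n\le4$ with a Euclidean norm $\|\cdot\|$,
and let $\Delta$ be its covolume for that norm. By Hermite's reduction theorem
(see also \cite[Proposition~1.6]{LLL}), $\Lambda$ has a basis $b_1,\dots,b_n$
whose lengths $\lambda_i=\|b_i\|$ satisfy
\begin{equation}\label{eq:hermite}
\lambda_1\le\dots\le\lambda_n,\qquad
\Delta\le\lambda_1\cdots\lambda_n\le8\Delta .
\end{equation}
We call such a basis reduced. For $z=\sum z_ib_i$, Cramer's rule and Hadamard's
inequality give $|z_i|\Delta\le\|z\|\prod_{j\ne i}\lambda_j$, so
\begin{equation}\label{eq:coordinates}
|z_i|\le8\|z\|/\lambda_i .
\end{equation}
In particular, $z_i$ takes $O(1+\rho/\lambda_i)$ values on the lattice vectors
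of norm $O(\rho)$, and every nonzero lattice vector has norm at least
$\lambda_1/8$.

\begin{proposition}[Linear cap count]\label{prop:cap}
Let $k_0\in\E_R$ and $1\le r^{2.9}\le R$. Then $S=\E_R\cap B(k_0,r)$ is covered
by $O(r)$ affine two-planes. Consequently \eqref{eq:cap} holds.
\end{proposition}

\begin{proof}
A two-plane meets $RS^3$ in a circle or in at most one point, so the second
assertion follows from the first and Lemma~\ref{lem:circle}.

We use the Euclidean norm
\[
\|z\|^2=|z|^2+(k_0\cdot z)^2/r^2 ,
\]
which is adapted to the shape of the cap. If $m=k-l$ with $k,l\in S$, then $m$
is orthogonal to $(k+l)/2$, a point within distance $r$ of $k_0$. Therefore
\begin{equation}\label{eq:difference}
|k_0\cdot m|\le r|m|,\qquad \|m\|\le2|m|\le4r\qquad(m\in S-S).
\end{equation}
On a subspace $W$, with orthogonal projection $\pi_W$, passing from $|\cdot|$
to $\|\cdot\|$ multiplies volume by $(1+|\pi_Wk_0|^2/r^2)^{1/2}$. If $W=\R^4$,
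or if $W=m^\perp$ with $0\ne m\in S-S$, then $|\pi_Wk_0|^2\ge R^2-r^2$ by
\eqref{eq:difference}. In both cases
\begin{equation}\label{eq:factor}
(1+|\pi_Wk_0|^2/r^2)^{1/2}\ge R/r\ge r^{1.9}.
\end{equation}
Orthogonality always refers to the usual inner product.

Choose a basis of $\Z^4$ that is reduced for $\|\cdot\|$. Its lengths satisfy
$\lambda_1\ge1$ and $\lambda_1\lambda_2\lambda_3\lambda_4\ge r^{1.9}$.

\smallskip
\noindent\emph{Case 1: $\lambda_3\lambda_4\ge r$.}
Fixing the last two coordinates of $k-k_0$ in this basis confines $k$ to a
two-plane. By \eqref{eq:coordinates} and \eqref{eq:difference}, the number of
planes needed to cover $S$ is
\[
\lesssim(1+r/\lambda_3)(1+r/\lambda_4)\lesssim r .
\]

\smallskip
\noindent\emph{Case 2: $\lambda_3\lambda_4<r$.}
Now $\lambda_2\le\lambda_3<r^{1/2}$, and hence
\begin{equation}\label{eq:round}
\lambda_1\ge\frac{r^{1.9}}{\lambda_2\lambda_3\lambda_4}\ge r^{0.4},
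\qquad\lambda_4\le\frac r{\lambda_1}\le r^{0.6}.
\end{equation}
Put $\rho=r^{2/3}$, and call $k\in S$ isolated if $S\cap B(k,\rho)=\{k\}$. The
caps of radius $\rho/2$ about the isolated points are disjoint and lie in a cap
of radius $2r$. Comparing surface measures shows that there are
$O((r/\rho)^3)=O(r)$ isolated points. We use one plane for each.

Every other point of $S$ belongs to one of the sets
\[
S_m=\{k\in S:k-m\in S\},\qquad m\in S-S,\quad0<|m|\le\rho .
\]
These $m$ satisfy $\|m\|\le2\rho$. Since $\rho\ge\lambda_4$, their number is
\begin{equation}\label{eq:fewdifferences}
\lesssim\prod_{i=1}^4(1+\rho/\lambda_i)\lesssim\rho^4/r^{1.9}=r^{23/30}.
\end{equation}

Fix such an $m$. Each $k\in S_m$ satisfies $2k\cdot m=|m|^2$, so $S_m$ lies in
a coset of the rank three lattice $\Lambda_m=\Z^4\cap m^\perp$. Let $m_0$ be a
primitive integer vector parallel to $m$. The usual covolume of $\Lambda_m$ is
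$|m_0|$, because consecutive lattice hyperplanes $m_0\cdot z=j$ are at distance
$1/|m_0|$. By \eqref{eq:difference}, homogeneity and \eqref{eq:round},
\[
|m_0|\ge\|m_0\|/2\gtrsim\lambda_1\ge r^{0.4}.
\]
By \eqref{eq:factor}, the covolume of $\Lambda_m$ for $\|\cdot\|$ is thus
$\gtrsim r^{2.3}$. The longest vector in a reduced basis of $\Lambda_m$ then
has norm $\gtrsim r^{23/30}$. Since $S_m$ has diameter at most $4r$ for
$\|\cdot\|$, fixing the corresponding coordinate covers $S_m$ by $O(r^{7/30})$
two-planes. Multiplying by \eqref{eq:fewdifferences} gives $O(r)$ planes in
all.
\end{proof}

\section{Normal bands and their Gram entries}\label{sec:bands}

We decompose the restriction operator and prove two pointwise bounds for the
Gram matrix of each piece. This section uses only that the frequencies lie on
$RS^3$.

\subsection{The decomposition}
Write $k=(k',k_4)\in\R^3\times\R$. Let $\eta$ be a real, radial, smooth
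function on $\R^3$, supported in $|x|\le2$, with $\eta=1$ on $[-1,1]^3$.
Constant eigenfunctions being trivial, Theorem~\ref{thm:main} follows from a
uniform bound for
\[
T:\ell^2(\E_R)\to L^2(\R^3),\qquad
Tc(x)=\eta(x)\sum_{k\in\E_R}c_k\ee(k\cdot X(x)).
\]
The vector $N(x)=(x,-1)$ is normal to the paraboloid. Put
$\nu_k(x)=N(x)\cdot k/R$. For $|x|\le2$ we have $|\nu_k(x)|\le|N(x)|\le3$.

Take a real smooth $\psi$ supported in $[-4,4]$, with $\psi=1$ on $[-3,3]$.
Then $\psi(t/2)-\psi(t)=\chi_+(t)+\chi_-(t)$, where $\chi_\pm$ is smooth and
supported in $\pm[3,8]$. Let $a_0=R^{-1/3}$. By a \emph{band} we mean either
the central pair $(\chi,a)=(\psi,a_0)$, or a signed pair
$(\chi,a)=(\chi_\pm,2^ja_0)$ with $j\ge0$ and $2^ja_0<1$. The sum of
$\chi(t/a)$ over all bands telescopes to $1$ for $|t|\le3$. Hence $T$ is the
sum, over all bands, of the operators
\[
T_ac(x)=\eta(x)\sum_{k\in\E_R}c_k\,\chi(\nu_k(x)/a)\,\ee(k\cdot X(x)),
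\]
where we omit $\chi$ from the notation.

Fix a band and define
\[
L=a^{-1.03},\qquad D=10a^{-2.01}.
\]
Since $1\le a^{-3}\le R$ and $1.03\cdot2.9<3$, we have
\begin{equation}\label{eq:scales}
1\le L\le D,\qquad L\le Ra,\qquad L^{2.9}\le R .
\end{equation}
For $k,l\in\E_R$ write $\xi=k-l$ and $d=|\xi|$. As $|k|=|l|$,
\begin{equation}\label{eq:sphere}
(k+l)\cdot\xi=0,\qquad k\cdot\xi=d^2/2 .
\end{equation}
Expanding the square gives
\begin{equation}\label{eq:gram}
\|T_ac\|_2^2=\sum_{k,l}c_k\overline{c_l}\,K(k,l),\qquad
K(k,l)=\int_{\R^3}A(x)\ee(\phi(x))\dd x,
\end{equation}
with $A=\eta^2\chi(\nu_k/a)\chi(\nu_l/a)$ and
$\phi(x)=\xi'\cdot x+\xi_4|x|^2/2$.

\subsection{Nearby frequencies}
We recall the Fourier decay of the two-dimensional paraboloid. If $g$ is
supported in $\{y\in\R^2:|y|\le2\}$ and $\|g\|_{C^3}\lesssim1$, then
\begin{equation}\label{eq:fresnel}
\left|\int_{\R^2}g(y)\ee(\zeta\cdot y+t|y|^2/2)\dd y\right|
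\lesssim\frac1{1+|\zeta|+|t|}.
\end{equation}
Indeed, we may assume $|\zeta|+|t|\ge1$. For $|\zeta|\ge4|t|$, integrate by
parts once. Otherwise, the Fourier transform of $\ee(t|y|^2/2)$ has constant
modulus $1/|t|$, so the integral is at most $\|\widehat g\|_1/|t|$.

\begin{lemma}[Near entries]\label{lem:near}
If $d\le L$, then $|K(k,l)|\lesssim a/(1+d)$.
\end{lemma}

\begin{proof}
If $a>1/32$, then $d\lesssim1$ and the claim is trivial. Suppose that
$a\le1/32$ and that $A$ is not identically zero. Then
$|k'\cdot x-k_4|\le8Ra\le R/4$ for some $|x|\le2$. Thus
$R\le|k'|+|k_4|\le3|k'|+R/4$, so $|k'|\ge R/4$.

Rotate $\R^3$ so that $k'=(k_1,0,0)$ with $k_1\ge R/4$, and write
$x=(s,y)\in\R\times\R^2$. Then $\nu_k=(k_1s-k_4)/R$ is independent of $y$, and
$A$ vanishes unless $s$ lies in an interval of length $64a$. Also
$|\nabla_y\nu_l|\le d/R\le a$ by \eqref{eq:scales}. It follows that
$\|A(s,\cdot)\|_{C^3}\lesssim1$. Applying \eqref{eq:fresnel} in $y$ and
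integrating in $s$, we get
\[
|K(k,l)|\lesssim\frac a{1+|(\xi_2,\xi_3,\xi_4)|}.
\]
Finally, \eqref{eq:sphere} and \eqref{eq:scales} give
$|k_1\xi_1+k_4\xi_4|=d^2/2\le R/2$. Hence $|\xi_1|\le2+4|\xi_4|$, and the
denominator is $\gtrsim1+d$.
\end{proof}

\subsection{Distant frequencies}

\begin{lemma}[Far entries]\label{lem:far}
If $d>L$, and either $|\xi_4|\le L/6$ or $d\ge D$, then
$|K(k,l)|\lesssim d^{-5}$.
\end{lemma}

\begin{proof}
We find $\mu$ such that, on the support of $A$,
\begin{equation}\label{eq:mu}
|\nabla\phi|\ge\mu\ge ad/2,\qquad a\mu\ge d^{1/201}/2 .
\end{equation}
From $\nabla\phi=\xi'+\xi_4x$ we obtain
\begin{equation}\label{eq:split}
\xi=(\nabla\phi,0)-\xi_4N,\qquad\text{so}\qquad d\le|\nabla\phi|+3|\xi_4| .
\end{equation}
If $|\xi_4|\le L/6$, then $|\nabla\phi|\ge d/2$. Since $d>L$ implies
$ad\ge d^{3/103}$, we may take $\mu=d/2$.

If $d\ge D$, then $a^2d\ge d^{1/201}$, and we claim that $\mu=ad/2$ works. In a
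signed band, $|\nu_k+\nu_l|\ge6a$. Pairing \eqref{eq:split} with $k+l$ and
using \eqref{eq:sphere} gives
\[
2R|\nabla\phi|\ge|(k'+l')\cdot\nabla\phi|
=R|\xi_4|\,|\nu_k+\nu_l|\ge6Ra|\xi_4| .
\]
Hence $d\le|\nabla\phi|+3|\xi_4|\le2|\nabla\phi|/a$. In the central band,
$|\nu_k|\le4a$ and $d\ge10a^{-2}=10Ra$. Pairing \eqref{eq:split} with $k$ gives
\[
R|\nabla\phi|\ge k'\cdot\nabla\phi=d^2/2+R\xi_4\nu_k\ge5Rad-4Rad=Rad .
\]
This proves \eqref{eq:mu}.

Put $V=\nabla\phi/|\nabla\phi|^2$ near the support of $A$. The Hessian of
$\phi$ is the constant matrix $\xi_4I$, with $|\xi_4|\le d$. So on this
support, for every multi-index $\beta$,
\[
|\partial^\beta V|\lesssim_\beta\mu^{-1}(d/\mu)^{|\beta|}
\lesssim_\beta\mu^{-1}a^{-|\beta|},\qquad
|\partial^\beta A|\lesssim_\beta a^{-|\beta|}.
\]
An integration by parts in \eqref{eq:gram} replaces $A$ by
$-(2\pi i)^{-1}\operatorname{div}(AV)$, which satisfies the same bounds as $A$
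with an extra factor $(a\mu)^{-1}$. After $j$ steps,
$|K(k,l)|\lesssim_j(a\mu)^{-j}\lesssim_jd^{-j/201}$. Take $j=1005$.
\end{proof}

\section{Coloring and Schur summation}\label{sec:color}

The two lemmas cover every pair except possibly those with
$L/6<|k_4-l_4|<D$. We now give the members of such pairs different colors.

\subsection{The norm of one band}

\begin{proposition}[Band saving]\label{prop:band}
For every band, $\|T_a\|^2\lesssim a^{1/100}$.
\end{proposition}

\begin{proof}
Let $M=\lceil6D/L\rceil+1\lesssim a^{-0.98}$. Color $k\in\E_R$ by the residue
of $\lfloor6k_4/L\rfloor$ modulo $M$. If $k$ and $l$ have the same color, then
either $|k_4-l_4|\le L/6$ or $|k_4-l_4|\ge(M-1)L/6\ge D$.

Let $\mathcal C$ be a color class and let $k\in\mathcal C$.
Lemma~\ref{lem:far} applies to all $l\in\mathcal C$ with $|k-l|>L$. For the
remaining $l\ne k$ we use Lemma~\ref{lem:near} on the shells
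$r/2<|k-l|\le r$, where $r$ runs over those of the numbers $L,L/2,L/4,\dots$
that are at least $1$. Proposition~\ref{prop:cap} applies to these radii, by
\eqref{eq:scales}. Including the diagonal term, we obtain
\[
\begin{aligned}
\sum_{l\in\mathcal C}|K(k,l)|
&\lesssim a+\sum_r\frac ar\,\#(\E_R\cap B(k,r))
+\sum_{\xi\in\Z^4,\ |\xi|>L}|\xi|^{-5}\\
&\lesssim_\eps aL^\eps+L^{-1}.
\end{aligned}
\]
With $\eps=1/103$ this is $O(a^{0.99})$. Since $|K|$ is symmetric and
$2|c_kc_l|\le|c_k|^2+|c_l|^2$, formula \eqref{eq:gram} yields Schur's bound
\[
\|T_a(c\mathbf1_{\mathcal C})\|_2^2
\le\sum_{k\in\mathcal C}|c_k|^2\sum_{l\in\mathcal C}|K(k,l)|
\lesssim a^{0.99}\|c\mathbf1_{\mathcal C}\|_2^2 .
\]
By Cauchy--Schwarz over the $M$ colors,
\[
\|T_ac\|_2^2\le M\sum_{\mathcal C}\|T_a(c\mathbf1_{\mathcal C})\|_2^2
\lesssim a^{-0.98}a^{0.99}\|c\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Adding the bands}
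Each scale $a=2^ja_0\le1$ carries at most three bands. Therefore
\[
\|T\|\lesssim\sum_{j\ge0:\ 2^ja_0\le1}(2^ja_0)^{1/200}\lesssim1,
\]
uniformly in $R$. As $Tc(x)=u(X(x))$ on $[-1,1]^3$ and
$\|c\|_2=\|u\|_{L^2(\T^4)}$, this proves Theorem~\ref{thm:main}.\qed

\section*{Use of artificial intelligence}
This note was worked out and written by Claude, an AI system made by Anthropic.

\end{document}
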